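\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Weighted bounds for reverse fractional integrals]
{A short proof of the sharp weighted bounds for reverse fractional
integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Tang recently characterized the weights $w$ for which
\[
\|I_sf\|_{L^q(w^q)}\ge C\|f\|_{L^p(w^p)},\qquad f\ge0,
\]
where $\frac ns<p<1$ and $\frac1q=\frac1p-\frac sn$, and they found the
sharp dependence of $C$ on the Muckenhoupt characteristic of $w$. We give
a short proof of their theorem. We take a ball that is centered at a
minimum point of $I_sf$ and carries half of the integral of $(fw)^p$, and
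we apply H\"older's inequality inside and outside it. What remains is a
geometric series. No duality, covering argument or $A_\infty$ theory is
needed.
\end{abstract}

\maketitle

\section{Introduction}

For $0<\alpha<n$, the fractional integral $I_\alpha$ is, up to a constant,
convolution with $|x|^{\alpha-n}$ on $\R^n$. By the theorem of Hardy,
Littlewood \cite{HL} and Sobolev \cite{S}, it maps $L^p$ into $L^q$ when
$1<p<n/\alpha$ and $1/q=1/p-\alpha/n$. Muckenhoupt and Wheeden \cite{MW}
determined the weights for which it maps $L^p(w^p)$ into $L^q(w^q)$.
Lacey, Moen, P\'erez and Torres \cite{LMPT} found how the norm depends on
the weight.

When the order exceeds the dimension, the kernel grows and the inequality
changes direction. For $s>n$ and measurable $f\ge0$, let%
\footnote{The definition displayed in \cite{HT} has the exponent $n-s$.
This is a misprint: the arguments there use $s-n$.}
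\[
I_sf(x)=\int_{\R^n}|x-y|^{s-n}f(y)\,dy .
\]
Dou and Zhu \cite{DZ} obtained the unweighted reverse inequality by
interpolation, and Ng\^o and Nguyen \cite{NN} reproved it with the
layer-cake formula. Carrillo, Delgadino, Dolbeault, Frank and Hoffmann
\cite{CDDFH} studied a related family of inequalities by rearrangement.
Power weights were treated by Chen, Liu, Lu and Tao \cite{CLLT} and, on
homogeneous groups, by Kassymov, Ruzhansky and Suragan \cite{KRS2}.

General weights were handled by Huang and Tang \cite{HT}. Throughout, $w$
is measurable and $0<w<\infty$ almost everywhere. Except at the endpoint,
we assume
\begin{equation}\label{eq:range}
n\ge1,\qquad s>n,\qquad \frac ns<p<1,\qquad \frac1q=\frac1p-\frac sn,
\end{equation}
so that $q$ and $p'=p/(p-1)$ are negative. We write
$\|g\|_{L^q(w^q)}=(\int g^qw^q)^{1/q}$, where negative powers interchange
$0$ and $\infty$. Let $C_*(w)$ be the largest $C\ge0$ such that
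\begin{equation}\label{eq:strong}
\|I_sf\|_{L^q(w^q)}\ge C\|f\|_{L^p(w^p)}
\quad\text{for all measurable }f\ge0,
\end{equation}
and put
\[
[w]_{p,q}=\sup_B\Big(\frac1{|B|}\int_Bw^{-p'}\Big)^{-1/p'}
\Big(\frac1{|B|}\int_Bw^{q}\Big)^{-1/q},
\]
where $B$ ranges over balls. The number $[w]_{p,q}^{-p'}$ is the
$A_{1+p'/q}$ characteristic of $w^{-p'}$. The main result of \cite{HT}
consists of the following two theorems.

\begin{theorem}[Huang--Tang]\label{thm:char}
Assume \eqref{eq:range}. Then $C_*(w)>0$ if and only if
$[w]_{p,q}<\infty$.
\end{theorem}

\begin{theorem}[Huang--Tang]\label{thm:sharp}
Assume \eqref{eq:range} and $[w]_{p,q}<\infty$. Then
\[
C_*(w)\ge c_{n,s,p}\,[w]_{p,q}^{-\Gamma},\qquad
\Gamma=\max\Big\{\frac{p(s-n)}{n(1-p)},\ \frac{p(s-n)}{sp-n}\Big\},
\]
and no smaller number can replace $\Gamma$.
\end{theorem}

\begin{remark}
Huang and Tang also obtain the finer estimate
\begin{equation}\label{eq:mixed}
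C_*(w)\ge c_{n,s,p}\,[w]_{p,q}^{-1}
\min\big\{[w^{-p'}]_{A_\infty}^{1/q},\ [w^q]_{A_\infty}^{1/p'}\big\}.
\end{equation}
Here $[u]_{A_\infty}=\sup_B\big(\int_Bu\big)^{-1}\int_BM(u\chi_B)$, and
$M$ is the uncentered maximal operator. Our proof of
Theorem~\ref{thm:sharp} does not pass through \eqref{eq:mixed}, but a few
more lines recover it.
\end{remark}

The purpose of this note is to simplify the proof of these theorems. The
argument in \cite{HT} dualizes \eqref{eq:strong} to a bilinear form. It
then separates the masses of the two functions, using concentration radii,
three cases and a covering. Finally it estimates the form over annuli by
means of the sharp reverse H\"older theorem for $A_\infty$ weights
\cite{HPR}.

We work with $f$ alone. Let $z$ be a point where $I_sf$ is smallest, and
let $B$ be any ball centered at $z$. Then
\begin{equation}\label{eq:idea}
\begin{aligned}
I_sf(x)&\ge\int_{B^c}|y-z|^{s-n}f(y)\,dy&&\text{for all }x,\\
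I_sf(x)&\ge\Big(\frac{|x-z|}2\Big)^{s-n}\int_Bf(y)\,dy
&&\text{for }x\notin2B.
\end{aligned}
\end{equation}
The first line holds because $I_sf(x)\ge I_sf(z)$, and the second is the
triangle inequality. If $B$ bisects the integral of $(fw)^p$, H\"older's
inequality bounds both integrals in \eqref{eq:idea} from below in terms of
the weight alone. This reduces the theorem to an elementary estimate for
the tails of the weight.

Several ingredients have earlier sources. The closest precedent for
\eqref{eq:idea} is \cite[Section~2]{CDDFH}. There, in the unweighted
setting, rearrangement places the minimum of the potential at the origin,
and the Carlson--Levin inequality is proved by applying H\"older's
inequality inside and outside a ball. Rearrangement does not respect a
general weight; our observation is that the minimum point is all one
needs. Balls carrying a fixed share of the mass appear in
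\cite[Lemma~2.4]{HT}, and a sum over annuli like ours appears in
\cite[Lemma~2.3]{HT}. Tail conditions like those below occur, with a fixed
center, in the reverse Hardy inequalities of \cite{KRS1,KRS2}, and they
are familiar in the two-weight theory of $I_\alpha$ (see \cite{K}). Tail
estimates for $A_p$ weights go back to Hunt, Muckenhoupt and Wheeden
\cite{HMW}. The one we need could be deduced from Buckley's theorem
\cite{B}, but we prove it directly. The power weights used for sharpness
are those of \cite{HT}.

There is also an endpoint result in \cite{HT}, independent of the two
theorems above. Let $\kappa_n$ be the volume of the unit ball, write
$\sigma(E)=\int_E\sigma$, and put
\[
\|g\|_{L^{\frac n{n-s},\infty}(\sigma)}
=\inf_{t>0}t\,\sigma(\{g<t\})^{\frac{n-s}n},\qquad
[\sigma]_{A_1}=\sup_B\frac{\sigma(B)}{|B|\operatorname{ess\,inf}_B\sigma}.
\]

\begin{theorem}[Huang--Tang]\label{thm:end}
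Let $s>n\ge1$ and $\sigma=w^{n/(n-s)}$. There is $C>0$ with
\begin{equation}\label{eq:weak}
\|I_sf\|_{L^{\frac n{n-s},\infty}(\sigma)}\ge C\|f\|_{L^1(w)}
\quad\text{for all measurable }f\ge0
\end{equation}
if and only if $\sigma\in A_1$. In that case one may take
$C=\frac ns(\kappa_n[\sigma]_{A_1})^{(n-s)/n}$.
\end{theorem}

We include a proof for completeness. Its sufficiency half is the argument
of \cite{HT}, which is already short; only the necessity half is
simplified here.

The constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ depend only
on $n$, $s$ and $p$. Balls are open, and $2^kB$ has the same center as
$B$.

Section~\ref{sec:prelim} contains the tail estimate. In
Section~\ref{sec:nec} we test \eqref{eq:strong} on one family of
functions, which gives necessity and later sharpness.
Theorems~\ref{thm:char} and~\ref{thm:sharp} are proved in
Section~\ref{sec:strong}, and Theorem~\ref{thm:end} in
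Section~\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

It is convenient to work with positive exponents. Set
\[
\lambda=s-n,\quad a=-p',\quad b=-q,\quad u=w^a,\quad v=w^{-b},\quad
W=[w]_{p,q}.
\]
Then
\begin{gather*}
\frac1p=1+\frac1a,\qquad \frac1a+\frac1b=\frac\lambda n,\qquad
\Gamma=1+\max\Big\{\frac ab,\frac ba\Big\},\\
W=\sup_B|B|^{-\lambda/n}u(B)^{1/a}v(B)^{1/b}.
\end{gather*}
We use H\"older's inequality in the form
$\|g_1g_2\|_{r}\le\|g_1\|_{r_1}\|g_2\|_{r_2}$, valid for all positive
exponents with $1/r=1/r_1+1/r_2$. Applied to $1=w\cdot w^{-1}$ on a set
$E$, it gives
\begin{equation}\label{eq:holder}
|E|^{\lambda/n}\le u(E)^{1/a}v(E)^{1/b}.
\end{equation}
In particular $W\ge1$. For a ball $B$ with center $z$, define
\begin{align*}
T_1(B)&=u(2B)^{1/a}\Big(\int_{B^c}|x-z|^{-\lambda b}v(x)\,dx\Big)^{1/b},\\
T_2(B)&=v(2B)^{1/b}\Big(\int_{B^c}|x-z|^{-\lambda a}u(x)\,dx\Big)^{1/a}.
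\end{align*}
Interchanging $(u,a)$ and $(v,b)$ preserves $W$ and \eqref{eq:holder}, and
it swaps $T_1$ and $T_2$.

\begin{lemma}\label{lem:tail}
If $W<\infty$, then $T_1(B)\lesssim W^{1+a/b}$ and
$T_2(B)\lesssim W^{1+b/a}$ for every ball $B$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $T_1$. Let $B_k=2^kB$ and
$E_k=B_k\setminus B_{k-1}$. Since $W<\infty$, all $u(B_k)$ and $v(B_k)$
are finite and positive. On $E_k$ we have $|x-z|^n\gtrsim|B_k|$, so the
definition of $W$ gives
\begin{equation}\label{eq:series}
T_1(B)^b\lesssim u(B_1)^{b/a}\sum_{k\ge1}\frac{v(B_k)}{|B_k|^{\lambda b/n}}
\le W^b\sum_{k\ge1}\Big(\frac{u(B_1)}{u(B_k)}\Big)^{b/a}.
\end{equation}
By \eqref{eq:holder} and $|E_k|\ge|B_k|/2$,
\[
u(E_k)^{1/a}v(B_k)^{1/b}\ge\Big(\frac{|B_k|}2\Big)^{\lambda/n}
\ge\frac{u(B_k)^{1/a}v(B_k)^{1/b}}{2^{\lambda/n}W}.
\]
Hence $u(E_k)\ge\delta u(B_k)$ with $\delta=(2^{\lambda/n}W)^{-a}$, and so
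$u(B_{k-1})\le e^{-\delta}u(B_k)$. The last sum in \eqref{eq:series} is
therefore at most
\[
\sum_{j\ge0}e^{-j\delta b/a}\le1+\frac a{b\delta}\lesssim W^a.\qedhere
\]
\end{proof}

\section{Necessity of the weight condition}\label{sec:nec}

Given $z\in\R^n$ and $r>0$, let $\rho(x)=\max\{r,|x-z|\}$. Define
\[
\Theta=\sup_{z,r}\ r^\lambda
\Big(\int_{\R^n}\rho^{-\lambda a}u\Big)^{1/a}
\Big(\int_{\R^n}\rho^{-\lambda b}v\Big)^{1/b}.
\]
This quantity is also symmetric in $(u,a)$ and $(v,b)$.

\begin{proposition}\label{prop:nec}
If \eqref{eq:strong} holds with $C>0$, then
$W\lesssim\Theta\le2^\lambda/C$.
\end{proposition}

\begin{proof}
The first inequality follows by restricting both integrals to $B(z,r)$,
where $\rho=r$. For the second, fix $z$ and $r$, and let
$E=\{y:|y|<N,\ w(y)<N\}$ with $N$ so large that $|E|>0$. Put
\[
f=\rho^{-\lambda(a+1)}u\,\chi_E,\qquad
m=\int_E\rho^{-\lambda a}u\in(0,\infty).
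\]
Since $p(a+1)=a$, we have $\int(fw)^p=\int\rho^\lambda f=m$. Since
$\rho\ge r$, we have $|x-y|\le\rho(x)+\rho(y)\le2\rho(x)\rho(y)/r$, and
thus $I_sf\le(2/r)^\lambda m\rho^\lambda$. Now \eqref{eq:strong} yields
\[
Cm^{1+1/a}\le\Big(\frac2r\Big)^{\lambda}m
\Big(\int_{\R^n}\rho^{-\lambda b}v\Big)^{-1/b}.
\]
Divide by $m$ and let $N\to\infty$.
\end{proof}

\section{The strong-type bound and its sharpness}\label{sec:strong}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}]
We may assume $0<\int(fw)^p<\infty$. Indeed, if this integral is infinite,
apply the result to $\min\{f,N/w\}\chi_{B(0,N)}\le f$ and let
$N\to\infty$. Normalize $f$ so that $\int(fw)^p=2$.

By Fatou's lemma, $I_sf:\R^n\to[0,\infty]$ is lower semicontinuous and
tends to $\infty$ at infinity. It therefore attains its minimum at some
point $z$. By continuity in the radius, some ball $B$ centered at $z$
satisfies
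\[
\int_B(fw)^p=\int_{B^c}(fw)^p=1.
\]
H\"older's inequality with $1/p=1+1/a$, on $B^c$ and on $B$, gives
\begin{align*}
1&\le\Big(\int_{B^c}|y-z|^\lambda f(y)\,dy\Big)
\Big(\int_{B^c}|y-z|^{-\lambda a}u(y)\,dy\Big)^{1/a},\\
1&\le\Big(\int_Bf(y)\,dy\Big)u(B)^{1/a}.
\end{align*}
Inserting these in \eqref{eq:idea}, we obtain
\[
\frac1{I_sf(x)}\le
\begin{cases}
\big(\int_{B^c}|y-z|^{-\lambda a}u(y)\,dy\big)^{1/a},&x\in2B,\\[1mm]
2^\lambda|x-z|^{-\lambda}u(B)^{1/a},&x\notin2B.
\end{cases}
\]
Raise this to the power $b$ and integrate against $v$:
\begin{equation}\label{eq:key}
\|I_sf\|_{L^q(w^q)}^{-b}=\int_{\R^n}(I_sf)^{-b}v
\le T_2(B)^b+2^{\lambda b}T_1(B)^b.
\end{equation}
By Lemma~\ref{lem:tail}, the right side is $\lesssim W^{b\Gamma}$. Hence
$C_*(w)\gtrsim W^{-\Gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Sufficiency has just been proved, and necessity is
Proposition~\ref{prop:nec}.
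\end{proof}

\begin{proof}[Proof of sharpness in Theorem~\ref{thm:sharp}]
For $0<\varepsilon<1$, take $w=|x|^{(\varepsilon-n)/a}$, so that
\[
u=|x|^{\varepsilon-n},\qquad v=|x|^{(n-\varepsilon)b/a}.
\]
We first check that $W\approx\varepsilon^{-1/a}$. On $B(0,R)$, the average
of $u$ is $(n/\varepsilon)R^{\varepsilon-n}$ and the average of $v$ is
$\approx R^{(n-\varepsilon)b/a}$. So the expression defining $W$ is
$\approx\varepsilon^{-1/a}$ on these balls. A ball $B(z,r)$ with
$|z|\le2r$ lies in $B(0,3r)$ and contributes
$\lesssim\varepsilon^{-1/a}$. On any other ball, $|x|$ varies by a factor
of at most $3$, and the contribution is $\lesssim1$.

Now take $z=0$ and $r=1$ in the definition of $\Theta$. Since
$\lambda b=n+nb/a$,
\[
\Theta\ge\Big(\int_{|x|<1}|x|^{\varepsilon-n}dx\Big)^{1/a}
\Big(\int_{|x|>1}|x|^{-n-\varepsilon b/a}dx\Big)^{1/b}
\approx\varepsilon^{-1/a-1/b}\approx W^{1+a/b}.
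\]
By symmetry, the choice $v=|x|^{\varepsilon-n}$, that is,
$w=|x|^{(n-\varepsilon)/b}$, gives $W\approx\varepsilon^{-1/b}$ and
$\Theta\gtrsim W^{1+b/a}$. By Proposition~\ref{prop:nec}, one of the two
families satisfies $C_*(w)\lesssim W^{-\Gamma}$, while $W\to\infty$ as
$\varepsilon\to0$.
\end{proof}

This completes the proof of the main result. The refinement
\eqref{eq:mixed} comes from summing the series in \eqref{eq:series} in
another way.

\begin{proof}[Proof of \eqref{eq:mixed}]
We may assume that $W$, $[u]_{A_\infty}$ and $[v]_{A_\infty}$ are finite.
Let $m=\lceil3[u]_{A_\infty}\rceil$; then $m\le4[u]_{A_\infty}$, because
$[u]_{A_\infty}\ge1$. For any ball $D$ with center $z$,
\[
[u]_{A_\infty}u(2^mD)\ge\int_{2^mD\setminus D}M(u\chi_D)
\ge\int_{2^mD\setminus D}\frac{u(D)\,dx}{\kappa_n|x-z|^n}
=mn(\log2)\,u(D).
\]
Thus $u(2^mD)\ge2u(D)$, and the last sum in \eqref{eq:series} is at most
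$m\sum_{j\ge0}2^{-jb/a}$. It follows that
$T_1(B)\lesssim W[u]_{A_\infty}^{1/b}$, and by symmetry
$T_2(B)\lesssim W[v]_{A_\infty}^{1/a}$. Insert these bounds in
\eqref{eq:key}.
\end{proof}

\begin{remark}
The proofs of \eqref{eq:key} and of $\Theta\le2^\lambda/C$ use no relation
between $p$ and $q$, and none between $u$ and $v$. Moreover
$T_1(B),T_2(B)\le2^\lambda\Theta$: if $B=B(z,r)$, then $\rho\le2r$ on $2B$
and $\rho=|x-z|$ on $B^c$. So the same argument solves the two-weight
problem. Let $s>n$, $0<p<1$ and $q<0$ be arbitrary, let $w_0,w_1$ be
positive and finite almost everywhere, and form $\Theta$ with $u=w_0^a$
and $v=w_1^{-b}$. Then the best constant in
$\|I_sf\|_{L^q(w_1^q)}\ge C\|f\|_{L^p(w_0^p)}$ is comparable to
$1/\Theta$, with constants depending only on $\lambda$, $p$ and $q$.
\end{remark}

\section{The endpoint theorem}\label{sec:end}

We keep the notation $\lambda=s-n$, so that $w=\sigma^{-\lambda/n}$.

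\begin{proof}[Proof of Theorem~\ref{thm:end}]
Suppose that \eqref{eq:weak} holds with $C>0$. Let $B$ be a ball of radius
$r$, let $0<\tau<\operatorname{ess\,sup}_Bw$, and let
$F=B\cap\{w>\tau\}$. Then $|F|>0$, and $I_s\chi_F<(2r)^\lambda|F|$ on $B$.
Hence
\[
C\tau|F|\le(2r)^\lambda|F|\,\sigma(B)^{-\lambda/n}.
\]
Letting $\tau$ increase to $\operatorname{ess\,sup}_Bw$ gives
$\sigma(B)\le C^{-n/\lambda}(2r)^n\operatorname{ess\,inf}_B\sigma$. Thus
$\sigma\in A_1$.

For the converse we follow \cite{HT}. Put $K=\kappa_n[\sigma]_{A_1}$. For
almost every $y$, we have $\sigma(B(y,r))\le K\sigma(y)r^n$ for all $r>0$.
Let $E$ be a bounded measurable subset of $\{I_sf<t\}$ with
$m=\sigma(E)>0$, and define $R$ by $K\sigma(y)R^n=m$. The layer-cake
formula gives
\[
\int_E|x-y|^\lambda\sigma(x)\,dx
\ge\lambda\int_0^Rr^{\lambda-1}\big(m-K\sigma(y)r^n\big)\,dr
=\frac ns\,m\Big(\frac mK\Big)^{\lambda/n}w(y).
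\]
Multiply by $f(y)$ and integrate in $y$. The left side becomes
$\int_E(I_sf)\,\sigma\le tm$, so
\[
t\,m^{-\lambda/n}\ge\frac ns\,K^{-\lambda/n}\|f\|_{L^1(w)}.
\]
Let $E$ increase to $\{I_sf<t\}$ and take the infimum over $t$. Values of
$t$ for which this set is null contribute $+\infty$ and may be ignored.
\end{proof}

\end{document}
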